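\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\var}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ov}{\overline}

\title{Transition Layers for Activator--Inhibitor Systems without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. We study the Neumann problem for the system
$$\e^2\Delta u+f(x,u,v)=0,\qquad \Delta v+g(x,u,v)=0$$
in a smooth bounded domain of $\R^n$, with $f$ bistable in $u$. Given a nondegenerate solution of the limit free boundary problem with a closed interface $K$, we construct solutions with a transition layer on $K$. No symmetry is assumed, and the resonant activator--inhibitor case is included. For $n=2$ the solutions exist for \emph{every} small $\e$. For $n=3$ they exist for a set of $\e$ of density one. For gradient and skew-gradient systems they exist in all dimensions, outside a very thin set of $\e$. As an application, for suitable parameters the FitzHugh--Nagumo system and the Gierer--Meinhardt system with saturation have layered steady states in every smooth bounded domain of $\R^2$ or $\R^3$.

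\begin{center}
{\it Key Words:} activator--inhibitor systems, Fife--Greenlee problem, interior layers, resonance.

\medskip
{\bf AMS subject classification: 35B25, 35B34, 35J57, 35R35}
\end{center}

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a smooth bounded domain with outer normal $\nu$. We consider
\begin{equation}\label{P}
\begin{cases}
\e^2\Delta u+f(x,u,v)=0,\qquad \Delta v+g(x,u,v)=0&\text{in }\Om,\\
\pa_\nu u=0,\qquad\pa_\nu v=0&\text{on }\pa\Om,
\end{cases}
\end{equation}
where $u$ is scalar, $v$ takes values in $\R^q$ ($q\ge0$), and $f,g$ are smooth. We call \eqref{P} \emph{variational} if $f=\pa_uF$ and $g=Q\nabla_vF$ for a function $F$ and a constant invertible symmetric matrix $Q$, not necessarily definite.

For $q=0$ this is the problem of Fife and Greenlee \cite{FG}, who constructed stable layers. For $f=(u-a(x))(1-u^2)$, layers with the unstable orientation were found by del Pino, Kowalczyk and Wei \cite{DKW} for $n=2$, under a gap condition on $\e$, and by Mahmoudi, Malchiodi and Wei \cite{MMW} for all $n$, along a sequence $\e_j\to0$. The motivation given in \cite{MMW} is that this orientation is the one relevant to pattern formation in systems such as Gierer--Meinhardt with saturation.

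For the systems themselves, the one-dimensional theory goes back to Fife \cite F; see also \cite{MTH,NF}. Radial layers were constructed by del Pino \cite{dP} and by Sakamoto and Suzuki \cite{SS}. Sakamoto \cite{S1} studied layers and the limit free boundary problem in general domains. He conjectured that in the activator--inhibitor case infinitely many bifurcations accumulate at $\e=0$, and he proved this for the ball \cite{S2}. Nishiura and Suzuki \cite{NS} showed that activator--inhibitor layers with a smooth limit interface must be unstable. To our knowledge, the existence of these layers has remained open in the absence of symmetry. (Results such as \cite O concern minimizers and other scalings, in which curvature enters the limit problem.)

Let us describe the limit problem. Let $K\subset\Om$ be a smooth closed hypersurface, possibly disconnected, which is the common boundary in $\Om$ of two disjoint open sets $\Om_\pm$ with $\Om=\Om_-\cup K\cup\Om_+$. Let $z$ be the signed distance to $K$, positive in $\Om_+$, and let $y\in K$ be the nearest point. For a function $w$ which is smooth on $\ov\Om_+$ and on $\ov\Om_-$ (\emph{piecewise smooth}), we write $w^\pm$ for its traces on $K$ and $[w]=w^+-w^-$. We assume that there are piecewise smooth $u_0,v_0$ with the following properties.
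\begin{itemize}
\item[(H1)] $v_0\in C^1(\ov\Om)$, $\pa_\nu v_0=0$ on $\pa\Om$, and in $\ov\Om_\pm$
$$f(x,u_0,v_0)=0,\qquad f_u(x,u_0,v_0)<0,\qquad\Delta v_0+g(x,u_0,v_0)=0.$$
\item[(H2)] For each $y\in K$ the problem $H''+f(y,H,v_0(y))=0$, $H(\pm\infty)=u_0^\pm(y)$ has a solution $H(y,s)$ with $H'=\pa_sH>0$. We normalize it by $2H(y,0)=u_0^++u_0^-$.
\end{itemize}
Set $G=g_v-g_uf_v/f_u$, evaluated at $(x,u_0,v_0)$, and let $[g]$ be the jump of $g(x,u_0,v_0)$. With the derivatives of $f$ evaluated at $(y,H,v_0(y))$, define on $K$
$$\sigma=\int_\R H'^2ds,\qquad\beta=\int_\R f_vH'ds,\qquad b=-\int_\R(f_z+f_v\,\pa_zv_0)H'ds.$$
We require transversality and nondegeneracy:
\begin{itemize}
\item[(H3)] $b\neq0$ on $K$.
\item[(H4)] $\Delta+G$ with Neumann conditions is injective, and so is the linearized limit problem
$$\cA=b-\cG:L^2(K)\to L^2(K),\qquad\cG\var=\beta\,\big((\Delta+G)^{-1}([g]\var\,\delta_K)\big)\big|_K.$$
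\end{itemize}
The unstable orientation is $b>0$. For the usual activator--inhibitor kinetics it is forced by Hopf's lemma. Our main result is the following.

\begin{thm}\label{main}
Assume {\rm(H1)--(H4)} and that one of the three cases below occurs. Then \eqref{P} has a solution $(u_\e,v_\e)$ for every $\e$ in a set $\mathcal E$, where:
\begin{itemize}
\item[(i)] if $n=2$, then $\mathcal E$ is a whole interval $(0,\e_0)$;
\item[(ii)] if $n=3$, then $|(0,t)\setminus\mathcal E|=o(t)$ as $t\to0$;
\item[(iii)] if \eqref{P} is variational and $n$ is arbitrary, then $|(0,t)\setminus\mathcal E|=O(t^k)$ for every $k$.
\end{itemize}
As $\e\to0$ in $\mathcal E$, we have $v_\e\to v_0$ in $C^1(\ov\Om)$ and $u_\e\to u_0$ locally uniformly in $\ov\Om\setminus K$. Moreover there are $\rho_\e\to0$ in $C^1(K)$ such that, uniformly near $K$,
$$u_\e(x)=H\Big(y,\frac{z-\rho_\e(y)}\e\Big)+u_0(x)-u_0^\pm(y)+o(1)\qquad\text{in }\Om_\pm.$$
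\end{thm}

For $q=0$ condition (H4) is automatic. Then (iii) treats the general Fife--Greenlee nonlinearity, as anticipated in \cite{MMW}, and (i) needs no gap condition.

The hypotheses can be verified in every domain. Consider the Neumann problem for
\begin{equation}\label{PD}
\e^2\Delta u+f(u,v)=0,\qquad D\Delta v+g(u,v)=0\qquad(q=1),
\end{equation}
with kinetics of excitable type:
\begin{itemize}
\item[(E)] There are $v_r<v_*<v_m$ and smooth branches $h_-$ on $[v_r,v_*]$, $h_+$ on $[v_*,v_m]$ of zeros of $f(\cdot,v)$, along which $f_u<0$. At $v=v_*$ they are joined by an increasing heteroclinic, and $\beta\ne0$. The functions $g_\pm(v)=g(h_\pm(v),v)$ satisfy
$$g_\pm'<0,\qquad g_-(v_r)=0,\qquad g_+>0,\qquad\int_{v_r}^{v_*}g_-+\int_{v_*}^{v_m}g_+=0.$$
\end{itemize}
Here $f$ need only be defined for $v>v_r$.

\begin{thm}\label{every}
Assume {\rm(E)} and let $\Om$ be any smooth bounded domain. There is a set $\mathcal D$, with $|(0,t)\setminus\mathcal D|=O(t^k)$ for all $k$, such that for $D\in\mathcal D$ problem \eqref{PD} has a limit solution satisfying {\rm(H1)--(H4)}. Its interface $K$ is a graph over $\pa\Om$, at distance of order $\sqrt D$. Hence the conclusions of Theorem \ref{main} hold for each fixed $D\in\mathcal D$.
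\end{thm}

The FitzHugh--Nagumo kinetics $f=u(1-u)(u-\alpha)-v$, $g=u-\gamma v$, $\gamma\ge0$, are variational. They satisfy (E) with $v_r=0$ for $\alpha<\frac12$ close to $\frac12$, because $v_*\downarrow0$ as $\alpha\uparrow\frac12$. The Gierer--Meinhardt kinetics with saturation $k$ read, after scaling,
$$f=-u+\frac{u^2}{v(1+u^2)},\qquad g=k^{-1/2}u^2-v.$$
They are not variational. They satisfy (E) for small $k$, since $h_-=0$, $g_-=-v$, $h_+'<0$, and $g_+$ is large. In this case $u_\e>0$ by the maximum principle.

We now explain the difficulties. The small spectrum of the linearization of \eqref{P} is governed by the operator
$$\e\,{\rm div}_K(\sigma\nabla_K)+b-\cG+O(\e).$$
When $b>0$, about $\e^{-(n-1)/2}$ of its eigenvalues have positive real part, and more keep crossing as $\e\to0$. In the variational case we follow Malchiodi and Montenegro \cite{MM} and \cite{MMW}: the eigenvalues near zero are monotone in $\e$, and very accurate approximate solutions compensate for the small gaps.

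In general the operator is not self-adjoint, and the position of its eigenvalues does not control its inverse. We show that it is self-adjoint up to $O(\e)$. For $n=3$ this is exactly the mean spacing of the eigenvalues, and we conclude by estimating a determinant of bounded size, in the spirit of Markus and Matsaev \cite M.

For $n=2$ we do not avoid the resonances. We let the interface carry a ripple of height $\e^{3/4}$ and wavelength $\e^{1/2}$. As for Euler's elastica, the period of the ripple depends on its amplitude. This excludes solutions on a suitable small sphere, and Borsuk's theorem gives one inside.

We do not treat interfaces meeting $\pa\Om$, non-variational systems with $n\ge4$, or the exceptional values of $\e$ for $n\ge3$.

Section \ref{s2} contains preliminaries and the spectral lemma. In Section \ref{s3} we build approximate solutions and reduce the linearized operator to $K$. The two theorems are proved in Sections \ref{s4} and \ref{s5}.

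\section{Notation and preliminaries}\label{s2}

The letters $C,c$ denote positive constants independent of $\e$, and $O(\e^\infty)$ means $O(\e^k)$ for every $k$. Inverses of elliptic operators in $\Om$ are taken with Neumann conditions. We fix an even cutoff $\chi$, equal to $1$ near $0$ and with small support.

\subsection{The profile and the geometric background}

Near $K$ we write $x=y+z{\bf n}(y)$ and denote by $K_z$ the level sets of $z$. Then
$$dx=J\,dy\,dz,\qquad J=1+\kappa(y)z+O(z^2),\qquad\Delta=J^{-1}\pa_z(J\pa_z)+\Delta_{K_z}.$$
The profile $H$ is smooth in $(y,s)$ and converges exponentially as $s\to\pm\infty$, with all derivatives. Let $\cL_0=\pa_s^2+f_u(y,H,v_0(y))$. Since $\cL_0H'=0$ and $H'>0$,
\begin{equation}\label{gap}
-\int_\R\phi\,\cL_0\phi\ge c\|\phi\|^2_{H^1(\R)}\qquad\text{whenever }\int_\R\phi H'=0.
\end{equation}

\subsection{The linearized limit problem}

Let $\delta_{K_z}$ be the measure $dy$ placed on $K_z$, and put $\cS_{z,z'}\var=\big((\Delta+G)^{-1}(\var\,\delta_{K_{z'}})\big)(\cdot,z)$. Thus $\cG=\beta\,\cS_{0,0}[g]$.

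\begin{lem}\label{layer}
{\rm(a)} $\|\cS_{z,z'}-\cS_{0,0}\|_{L^2\to L^2}\le C(|z|+|z'|)$.

{\rm(b)} $\cG=\cG_s+\cG_r$, where $\cG_s$ is a real symmetric pseudodifferential operator with principal symbol $-\beta[g]/(2|\xi|)$, and $\cG_r:H^k(K)\to H^{k+2}(K)$ for all integers $k\ge-1$. Both $\cA$ and $\cA_s=b-\cG_s$ are automorphisms of these spaces.
\end{lem}

\begin{proof}
Write $(\Delta+G)^{-1}=(\Delta-1)^{-1}-(\Delta+G)^{-1}(G+1)(\Delta-1)^{-1}$. The first term gives a classical single layer potential \cite[Ch.~7]{T}. Its trace is pseudodifferential with principal symbol $-1/(2|\xi|)$. Its gradient is bounded in $L^2$ on each parallel hypersurface by $C\|\var\|_{L^2}$. It is piecewise $H^{k+1}$ if $\var\in H^k$. By regularity for transmission problems, the second term is then piecewise $H^{k+3}$.

This gives the splitting in (b) and the Lipschitz bound in $z$. The bound in $z'$ follows by transposition. By (H3), $\cA$ and $\cA_s$ are Fredholm of index zero, with smooth kernels. So $\cA$ is invertible by (H4). If $\cA_s$ has a kernel, we modify $\cG_s$ by the orthogonal projection onto it.
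\end{proof}

\subsection{Spectral analysis}

On $H^1(K)$ we use the norm $|\var|_\e^2=\int_K|\var|^2+\e|\nabla\var|^2$, with dual norm $|\cdot|_{\e,*}$. Operators between $H^1(K)$ and its dual are measured in these norms. Put $A=-{\rm div}_K(\sigma\nabla_K)$. We set $\|P^{-1}\|=\infty$ if $P$ is not invertible.

\begin{lem}\label{spec}
Let $P_\e=\cA-\e A+R_\e$, where $R_\e$ is smooth in $\e$ and, for some $\gamma>0$,
\begin{equation}\label{R}
\|R_\e\|\le C\e^\gamma,\qquad\|(\e\pa_\e)^jR_\e\|\le C_j\e^{-2}\quad\text{for all }j.
\end{equation}
Let $\mathcal B_k(t)=\{\e\in[t,2t]:\|P_\e^{-1}\|>\e^{-k}\}$, $k\ge1$.

{\rm(a)} If $\cA$ and $R_\e$ are symmetric, then $|\mathcal B_k(t)|=O(t^{k+1-\frac{n-1}2})$ as $t\to0$.

{\rm(b)} If $n=3$ and $\gamma=1$, then $|\mathcal B_2(t)|=o(t)$, without any symmetry.
\end{lem}

\begin{proof}
The Landau--Kolmogorov interpolation inequality in the variable $\log\e$, applied to \eqref{R} with $j$ large, gives
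\begin{equation}\label{dR}
\|\e\pa_\e R_\e\|\le C\e^{\gamma/2}.
\end{equation}

(a) We use only that $\cA$ is a symmetric automorphism of $L^2(K)$ and $H^1(K)$. Pairing $P_\e\var$ with $\cA^{-1}\var$ gives, for small $\e$,
\begin{equation}\label{key}
|\var|_\e^2\le C\e\langle A\var,\var\rangle+C|P_\e\var|_{\e,*}^2.
\end{equation}
The eigenvalues $\mu_1(\e)\ge\mu_2(\e)\ge\cdots$ of $P_\e$ in $L^2(K)$ are locally Lipschitz. Almost everywhere $\mu_j'=\langle\pa_\e P_\e\var,\var\rangle$ for a normalized eigenfunction $\var$. By \eqref{dR} and \eqref{key}, $\e\mu_j'\le-c$ wherever $|\mu_j|\le c$. So each $\mu_j$ crosses $[-c,c]$ at most once. By Weyl's law, at most $Ct^{-(n-1)/2}$ of them meet this interval for $\e\in[t,2t]$. Therefore
\begin{equation}\label{count}
\int_t^{2t}\#\{j:|\mu_j(\e)|\le\tau\}\,d\e\le C\tau\,t^{1-\frac{n-1}2},\qquad0<\tau\le c.
\end{equation}
The norm $|\var|_\e$ is uniformly equivalent to $\|(C-P_\e)^{1/2}\var\|_{L^2}$. Hence $\|P_\e^{-1}\|\le C/\tau$ if no eigenvalue lies in $[-\tau,\tau]$, and (a) follows.

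(b) Let $U=\cA^{-1}\cA_s=I+\cA^{-1}\cG_r$ and $P_\e^0=\cA_s-\e A$. Then
$$P_\e U=P^0_\e+\tilde R_\e,\qquad\tilde R_\e=R_\e U-\e A\cA^{-1}\cG_r.$$
By Lemma \ref{layer}, $A\cA^{-1}\cG_r$ is bounded on $L^2$. So $\|\tilde R_\e\|\le C\e$ and $\tilde R_\e$ satisfies \eqref{dR}. The estimates \eqref{key} and \eqref{count} hold for $P_\e^0$. For complex $\lambda$ put $M(\lambda)=P^0_\e-\lambda\e^2A+\tilde R_\e$, so that
\begin{equation}\label{freeze}
P_{\e+\lambda\e^2}U=M(\lambda)+O(\e^{3/2})\qquad\text{for }\lambda\in[-1,1].
\end{equation}

If $h=(P^0_\e-iT\e^2A)\var$, taking imaginary parts gives $T\e^2\langle A\var,\var\rangle\le|h|_{\e,*}|\var|_\e$. With \eqref{key} we get $|\var|_\e\le C(T\e)^{-1}|h|_{\e,*}$ when $T\e$ is small, and the same holds for the adjoint. Fixing $T\ge1$ large enough to absorb $\tilde R_\e$, we obtain $\|M(iT)^{-1}\|\le C/\e$.

Let $\Pi$ be the spectral projection of $P^0_\e$ for $[-\Lambda\e,\Lambda\e]$. We fix $\Lambda$ so large that $\tilde M=M+2\Lambda\e\Pi$ is invertible for $|\lambda|\le2T$, with $\|\tilde M^{-1}\|\le C/\e$. On the range of $\Pi$ define $m(\lambda)=I-2\Lambda\e\,\Pi\tilde M^{-1}\Pi$. Then $M$ is invertible if and only if $m$ is, and
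$$m^{-1}=I+2\Lambda\e\,\Pi M^{-1}\Pi,\qquad M^{-1}=\tilde M^{-1}+2\Lambda\e\,\tilde M^{-1}\Pi m^{-1}\Pi\tilde M^{-1}.$$

Fix $N$ and suppose that ${\rm rank}\,\Pi\le N$. Then $\det m$ is holomorphic and bounded by $C^N$ for $|\lambda|<2T$, and $|\det m(iT)|\ge C^{-N}$. Such functions form a compact family which does not contain $0$. So there is $c_N>0$ such that $|\det m|\ge c_N$ on $[-1,1]$, outside a set of measure $1/N$. Outside that set $\|M(\lambda)^{-1}\|\le C_N/\e$. By \eqref{freeze}, for small $t$,
$$\e^{-2}\,\big|\mathcal B_2(t)\cap[\e-\e^2,\e+\e^2]\big|\le1/N.$$
Since $n=3$, \eqref{count} shows that ${\rm rank}\,\Pi\le N$ for all $\e\in[t/2,4t]$ outside a set of measure $Ct/N$. On that set the left-hand side above is at most $2$. Integrating over $[t/2,4t]$ gives $|\mathcal B_2(t)|\le Ct/N$, and $N$ is arbitrary.
\end{proof}

\section{Asymptotic analysis}\label{s3}

\subsection{Approximate solutions}

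Expansions of the following type are classical; compare \cite{FG,S1,NS}.

\begin{pro}\label{approx}
There are $\Phi\in C^\infty(K)$ and functions $\hat u,\hat v$, smooth in $(x,\e)$ for small $\e>0$, which satisfy the Neumann conditions and solve \eqref{P} up to $O(\e^\infty)$ in $L^\infty$. They have the following properties.

{\rm(a)} $\e\nabla\hat u$, $\nabla^2\hat v$ and all $(\e\pa_\e)^j(\hat u,\hat v)$ are bounded, and
$$|\hat u-u_0|\le C(\e+e^{-c|z|/\e}),\qquad\|\hat v-v_0\|_{C^1}\le C\e.$$

{\rm(b)} Near $K$ set $s=z/\e-\Phi(y)$. As functions of $(y,s)$, $\hat u$ and $\e^{-1}(\pa_s\hat u-H')$ are bounded with all derivatives. Up to errors $O(\e^2(1+s^2))$,
$$\hat u=H+\e U_1(y,s),\qquad\hat v=v_0(y)+\e\big(s\,\pa_zv_0(y)+v_1(y)\big),$$
where $U_1,v_1$ are smooth and
\begin{equation}\label{U1}
\cL_0U_1+\kappa H'+f_z\,(s+\Phi)+f_v\,(s\,\pa_zv_0+v_1)=0.
\end{equation}
\end{pro}

\begin{proof}
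Let $M$ be the disjoint union of $\ov\Om_+$ and $\ov\Om_-$. In this proof $r$ is the distance to $\pa M$ and $y$ is the nearest point of $\pa M$. Let $\cC$ be the class of functions
$$w=\bar w(x,\e)+\chi(r)W(y,r/\e,\e),$$
with $\bar w,W$ smooth up to $\e=0$ and $W$ rapidly decreasing, with all derivatives, in its second argument. This class is stable under composition with smooth functions, and under $\e\nabla$ and $\e\pa_\e$. Call $\bar w(x,0)$ the \emph{outer part} of $w$ and $\bar w(y,0)+W(y,\cdot,0)$ its \emph{inner part}. If both vanish, then $w\in\e\cC$.

We seek $(\hat u,\hat v)=(u,v)\circ\Theta^{-1}$, where $\Theta(x)=x+\chi(z)\rho(y,\e){\bf n}(y)$ and
$$\rho\in\e\,C^\infty(K\times[0,1]),\qquad u\in\cC,\qquad v\in C^\infty(M\times[0,1])+\e^2\cC.$$
The \emph{defects} are the left-hand sides of the two equations composed with $\Theta$, which lie in $\cC$, together with $[u]$, $[\e u_z]$, $[v]$, $[v_z]$, $\e\pa_\nu u$ and $\pa_\nu v$. They are all divisible by $\e$ if we take
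$$\rho=0,\qquad u=u_0+\chi(z)\big(H(y,z/\e)-u_0^\pm(y)\big),\qquad v=v_0+\e^2\chi(z)V(y,z/\e),$$
where $V$ is the decaying solution of $V''=g(y,u_0^\pm,v_0)-g(y,H,v_0)$ on each half-line.

Suppose that the defects are divisible by $\e^j$, $j\ge1$. Add $\e^j(\var,\dot u,\dot v+\e^2\chi\dot V)$ to $(\rho,u,v)$. Write $\dot v=\psi+\chi\var\,\pa_zv_0$, write the outer part of $\dot u$ as $p+\chi\var\,\pa_zu_0$, and let $U$ be its inner part. Note that $[\pa_z^2v_0]=-[g]$. Denoting known data by $*$, the defects become divisible by $\e^{j+1}$ if
\begin{gather}
f_up+f_v\psi=*,\quad\Delta\psi+g_up+g_v\psi=*,\quad[\psi]=*,\quad[\psi_z]-[g]\var=*,\quad\pa_\nu\psi=*,\label{out}\\
\cL_0U+(f_z+f_v\pa_zv_0)\var+f_v\psi^\pm=*\ \text{ on }\R_\pm,\quad[U]=*,\quad[U']=*\qquad(y\in K),\label{inn}\\
U''+f_uU+f_v\psi=*\ \text{ on }\R_+,\quad U'(0)=*\qquad(y\in\pa\Om),\label{bdy}
\end{gather}
and if $\dot V''$ cancels the remaining inner part of the second equation.

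By \eqref{out}, $\psi=(\Delta+G)^{-1}([g]\var\,\delta_K)+*$. Problem \eqref{inn} has a bounded solution if and only if the condition obtained by testing with $H'$ holds. This condition reads $\cA\var=*$, and Lemma \ref{layer} gives a smooth $\var$. Problem \eqref{bdy} has a bounded solution since $f_u<0$. By the first equation in \eqref{out}, $U$ converges rapidly to the trace of the outer part of $\dot u$. By the second, the prescribed $\dot V''$ is rapidly decreasing, and we integrate it from infinity. This completes the induction.

By Borel's lemma we can sum the resulting series so that all defects are flat at $\e=0$. The equations then show that the jumps of all normal derivatives of $u$ and $v$ are flat. We remove these jumps and the Neumann defects by a flat correction, again using Borel's lemma. Now (a) and (b) follow from the form of $(\rho,u,v)$, with $\Phi=\pa_\e\rho(\cdot,0)$. Equation \eqref{U1} is the term of order $\e$ in the first equation of \eqref{P}.
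\end{proof}

\subsection{Reduction of the linearized operator}

In this subsection derivatives of $f,g$ are evaluated at $(x,\hat u,\hat v)$, and a superscript $0$ means evaluation at $(x,u_0,v_0)$. The linearization of \eqref{P} is
$$\cL_\e(\phi,\psi)=(L\phi+f_v\psi,\ \Delta\psi+g_u\phi+g_v\psi),\qquad L=\e^2\Delta+f_u.$$
Let $\ell(\phi,\phi')=\int_\Om-\e^2\nabla\phi\cdot\nabla\phi'+f_u\phi\phi'$ and $Z=\chi(z)H'(y,s)$, and set
$$X^\perp=\Big\{\phi\in H^1(\Om):\int\phi Z\,dz=0\text{ for a.e. }y\Big\},\qquad\|\phi\|_\e^2=\int_\Om\e^2|\nabla\phi|^2+\phi^2.$$
Every $\phi\in H^1(\Om)$ splits uniquely as $\var Z+\phi^\perp$, with $\var\in H^1(K)$ and $\phi^\perp\in X^\perp$. We write $\|\cdot\|_{\e,\rm loc}$ for the norm $\|\cdot\|_\e$ with a weight $e^{-c|z|/\e}$, $c$ small.

\begin{lem}\label{scalar}
For $\phi\in X^\perp$ and $\var,\var'\in H^1(K)$,
\begin{gather}
-\ell(\phi,\phi)\ge c\|\phi\|_\e^2,\qquad|\ell(\var Z,\phi)|\le C\e^{3/2}|\var|_\e\|\phi\|_{\e,\rm loc},\label{off}\\
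\ell(\var Z,\var'Z)=\e^2\langle(b-\e A)\var,\var'\rangle+O(\e^3)|\var|_\e|\var'|_\e.\label{diag}
\end{gather}
\end{lem}

\begin{proof}
The first inequality follows from \eqref{gap} on each normal segment, since the coefficients converge for bounded $s$ and $f_u\le-c$ elsewhere.

Let $\mathbb L=\e^2J^{-1}\pa_zJ\pa_z+f_u$. By Proposition \ref{approx},
$$\mathbb LZ=\e(\kappa H''+f_1H')+O(\e^2e^{-c|s|}),$$
where $f_1$ is the coefficient of $\e$ in the expansion of $f_u$. Differentiating \eqref{U1} in $s$ gives, with the notation used there,
$$\kappa H''+f_1H'=-\cL_0U_1'-f_z-f_v\pa_zv_0.$$
Hence $\int Z\,\mathbb LZ\,J\,dz=\e^2b+O(\e^3)$.

If $\mathsf g_z$ is the metric of $K_z$, then for any $\phi$
$$\ell(\var Z,\phi)=\iint\var\phi\,\mathbb LZ\,J-\e^2\iint J\mathsf g_z^{ij}\,\pa_i(\var Z)\,\pa_j\phi.$$
Here $J\mathsf g_z^{ij}=\mathsf g_0^{ij}+O(z)$, and the tangential derivatives of $Z$ are $O(e^{-c|s|})$. For $\phi\in X^\perp$ we have $\int Z\pa_j\phi\,dz=-\int\phi\,\pa_jZ\,dz$, and the Cauchy--Schwarz inequality gives \eqref{off}. For $\phi=\var'Z$ we integrate by parts in $y$ the term containing $\pa_i(\var\var')Z\pa_jZ$, and obtain \eqref{diag}.
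\end{proof}

For $h\in H^1(\Om)^*$ define $Th\in X^\perp$ by $\ell(Th,\phi)=\langle h,\phi\rangle$ for all $\phi\in X^\perp$.

\begin{lem}\label{outer}
Let $h=a\psi$ and $h'=a'\psi'$, where $a,a'$ are components of $f_v$ or $g_u$ and $\|\psi\|_{H^1},\|\psi'\|_{H^1}\le1$. Then
$$\|Th\|_{\e,\rm loc}\le C\e^{1/2},\qquad\int_\Om h'\,Th=\int_\Om\frac{a^0a'^0}{f_u^0}\,\psi\psi'+O(\e).$$
\end{lem}

\begin{proof}
By the trace inequality, $\int e^{-c|z|/\e}\psi^2\le C\e$. Let $\tilde\phi$ be the $X^\perp$-component of $(1-e^{-|z|/\e})a^0\psi/f_u^0$, and define $\tilde\phi'$ likewise. Then $\e\|\nabla\tilde\phi\|_{L^2}\le C\e^{1/2}$. By Proposition \ref{approx}(a), both $\tilde\phi-a^0\psi/f_u^0$ and $h-f_u\tilde\phi$ have the form
\begin{equation}\label{form}
O_{L^2}(\e)+e^{-c|z|/\e}\,O_{L^2}(\e^{1/2}).
\end{equation}
Coercivity gives $\|Th-\tilde\phi\|_\e\le C\e^{1/2}$, and hence the first claim. For the second we use the identity
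$$\int h'Th=\int h'\tilde\phi+\int(h-f_u\tilde\phi)\tilde\phi'+\e^2\int\nabla\tilde\phi\cdot\nabla\tilde\phi'+\ell(Th-\tilde\phi,Th'-\tilde\phi').$$
By \eqref{form} and the trace inequality, the first term has the stated value and the others are $O(\e)$.
\end{proof}

\begin{pro}\label{reduce}
There are operators $P_\e=\cA-\e A+R_\e$ satisfying \eqref{R} with $\gamma=1$, such that
$$\|\cL_\e^{-1}\|_{L^2\to L^2}\le C\e^{-2}(1+\|P_\e^{-1}\|).$$
In the variational case $\cA$ and $R_\e$ are symmetric.
\end{pro}

\begin{proof}
Let $B$ be the bilinear form of $\cL_\e$. In the variational case we multiply the second equation by $Q^{-1}$, which makes $B$ symmetric. We compute the Schur complement of $B$ with respect to $Y=X^\perp\times H^1(\Om)^q$, normed by $\|\phi\|_\e+\|\psi\|_{H^1}$.

Let $|\var|_\e\le1$, and require that $B((\var Z+\phi^\perp,\psi),\cdot)$ vanish on $Y$. The first equation gives $\phi^\perp=-TL(\var Z)-T(f_v\psi)$. By \eqref{off} and Lemma \ref{outer}, with $h$ as in that lemma,
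\begin{equation}\label{cross}
\|TL(\var Z)\|_\e\le C\e^{3/2},\qquad\Big|\int h\,TL(\var Z)\Big|=|\ell(\var Z,Th)|\le C\e^2.
\end{equation}
By Lemma \ref{outer} again, the second equation becomes
$$(\Delta+G+O(\e))\psi=-g_u\var Z+O(\e^2)\qquad\text{in }(H^1)^*.$$
Hence $B$ is uniformly invertible on $Y$. Since $g_u\var Z=O(\e)$ in $(H^1)^*$, we also get $\psi=O(\e)$ and $\psi=-(\Delta+G)^{-1}(g_u\var Z)+O(\e^2)$ in $H^1$.

Define $P_\e$ by $\e^2\langle P_\e\var,\var'\rangle=\ell(\var Z+\phi^\perp,\var'Z)+\int f_v\psi\,\var'Z$. For $|\var'|_\e\le1$, by \eqref{cross} this equals
$$\ell(\var Z,\var'Z)-\int_\Om\var'Zf_v\,(\Delta+G)^{-1}(g_u\var Z)+O(\e^3).$$
Write the last integral as a double integral in $(z,z')$ involving $\cS_{z,z'}$. By Lemma \ref{layer}(a), replacing $\cS_{z,z'}$ with $\cS_{0,0}$ costs $O(\e^3)$. Moreover $\int g_uZJ\,dz=\e[g]+O(\e^2)$ and $\int f_vZJ\,dz=\e\beta+O(\e^2)$. So the integral is $\e^2\langle\cG\var,\var'\rangle+O(\e^3)$, and \eqref{diag} gives $\|R_\e\|\le C\e$.

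By Proposition \ref{approx}(a), all $(\e\pa_\e)^j$-derivatives of $B$, of the map $\var\mapsto\var Z$ and of the projection onto $X^\perp$ are bounded in the above norms. Use this projection to identify the spaces $Y$ for nearby values of $\e$. Since $B$ is uniformly invertible on $Y$, the Schur complement $\e^2P_\e$ has bounded $(\e\pa_\e)^j$-derivatives. This proves \eqref{R}.

The bound on $\cL_\e^{-1}$ follows from the block inversion formula. If $B$ is symmetric, so is $P_\e$, and so is its limit $\cA$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Parts (ii) and (iii)}

Fix $k$ and suppose that $\|P_\e^{-1}\|\le\e^{-k}$. By Proposition \ref{reduce} and elliptic regularity, $\|\cL_\e^{-1}\|_{L^\infty\to C^1}\le\e^{-k'}$ for some $k'=k'(k,n)$. The error of $(\hat u,\hat v)$ is $O(\e^\infty)$ and the nonlinear remainder is quadratic in $L^\infty$. So, for $\e\le\e_k$, the contraction principle gives a solution within $C^1$-distance $\e^{k'+1}$ of $(\hat u,\hat v)$.

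Let $\mathcal E$ be the set of $\e$ for which a solution exists within $C^1$-distance $\e$ of $(\hat u,\hat v)$. Lemma \ref{spec}, summed over dyadic intervals, gives (ii) and (iii), with $\rho_\e=\e\Phi$.

\subsection{Part (i): the reduced equation}

Now let $n=2$. We take $y$ to be arclength, so that $J=1+\kappa z$. Primes on functions of $y$ alone denote $d/dy$. Put
$$d=\e^{3/4},\qquad d_1=d\,|\log\e|,\qquad\|\rho\|=d^{-1}\big(\|\rho\|_\infty+\e\|\rho''\|_\infty\big),\quad\rho\in C^2(K).$$
All estimates below are uniform for $\|\rho\|\le1$. In this ball $|\rho|\le d$, $|\rho'|\le C\e^{1/4}$ and $|\rho''|\le\e^{-1/4}$.

Let $\tilde\rho$ be the mollification of $\rho$ at scale $\e$, and let $\omega=(1+\tilde\rho'^2)^{-1/2}$. Then $\omega$ is even in $\rho$, and
\begin{equation}\label{omega}
\omega=1-\tfrac12\rho'^2+O(\e),\qquad\omega'=O(1),\qquad\omega''=O(\e^{-1}).
\end{equation}
Take a cutoff $0\le\chi_1\le1$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Define
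$$\zeta=z+\chi_1(z/d)\big(\omega(z-\rho)-z\big),\qquad u^\rho(y,z)=\hat u(y,\zeta).$$
Thus $u^\rho=\hat u$ for $|z|\ge3d$. From now on $s=\zeta/\e-\Phi$ and $Z=\chi(z)H'(y,s)$, and the coefficients of $L$ and $\cL_\e$ are evaluated at $(x,u^\rho,\hat v)$. For $|z|\ge2d$ we have $|\zeta|\ge|z|/4$, so $Z=O(\e^\infty)$ there. We write
$$\langle h\rangle=\frac\omega\e\int hZJ\,dz,\qquad E=\e^2\Delta u^\rho+f(x,u^\rho,\hat v),\qquad\Gamma=\Delta\hat v+g(x,u^\rho,\hat v).$$
The symbol $\mathcal R$ denotes any function on $K$ of the form
\begin{equation}\label{rem}
\mathcal R=r_0+r_1',\qquad r_0=O(d_1^2),\quad r_1=O(\e^{5/4}d_1),\quad r_1'=O(\e^{1/4}d_1).
\end{equation}

\begin{lem}\label{error}
We have $E=O(d)$ and $\Gamma=O(1)$, and both are $O(\e^\infty)$ for $|z|\ge3d$. Moreover
$$\langle E\rangle=-\e(\sigma\omega\rho')'-b\rho+\mathcal R,\qquad\int\Gamma J\,dz=-[g]\rho+O(d^2).$$
\end{lem}

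\begin{proof}
Subtract from $E$ the equation satisfied by $\hat u$ at the point $(y,\zeta)$. For $|z|\le3d$ this gives
\begin{align*}
E={}&\e^2\Big[(|\nabla\zeta|^2-1)\hat u_{zz}+\Big(\Delta\zeta-\frac\kappa{1+\kappa\zeta}\Big)\hat u_z+2J^{-2}\zeta_y\hat u_{yz}\Big]\\
&+(z-\zeta)(f_z+f_v\pa_zv_0)+O(d^2),
\end{align*}
with $f_z,f_v$ evaluated at $(y,H,v_0(y))$. For $2d\le|z|\le3d$ this is $O(d)$ by Proposition \ref{approx}(b).

For $|z|\le2d$ we have
$$\zeta_y=-\omega\rho'+\frac{\omega'}\omega\zeta,\qquad\zeta_{yy}=-\omega\rho''-2\omega'\rho'+\frac{\omega''}\omega\zeta,\qquad z-\zeta=\rho+O(\e^{1/2}|\zeta|),$$
$$|\nabla\zeta|^2-1=e(y)-2\rho'\omega'\zeta+O(\e^{1/2}|\zeta|),\qquad\Delta\zeta-\frac\kappa{1+\kappa\zeta}=\zeta_{yy}+O(\e^{1/2}),$$
where $e=\omega^2(1+(1+\kappa\rho)^{-2}\rho'^2)-1=O(\e)$. Therefore
\begin{align*}
E={}&(e-2\rho'\omega'\zeta)H''+\e\zeta_{yy}H'-2\e\rho'(\pa_yH'-\Phi'H'')\\
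&+\rho(f_z+f_v\pa_zv_0)+O\big(d^2(1+|s|)\big),
\end{align*}
which is $O(d)$. Multiply by $H'$ and integrate in $s$. We have $\int H''H'=0$, $\int\zeta H''H'=-\e\sigma/2$ and $2\int H'\pa_yH'=\sigma'$. With $\sigma_1=\int(s+\Phi)H'^2$, this gives
$$\langle E\rangle=-\e(\sigma\omega\rho')'-b\rho+\e^2(\sigma_1\omega')'+O(d^2).$$
The last two terms have the form \eqref{rem}.

Finally let $\gamma(y,s)=g(y,H(y,s),v_0(y))$. For $|z|\le3d$,
$$\Gamma=\gamma\big(y,\omega(z-\rho)/\e-\Phi\big)-\gamma\big(y,z/\e-\Phi\big)+O(d).$$
Its integral is $-[g]\rho+O(\e|1-\omega|+d^2)$, as claimed.
\end{proof}

\begin{lem}\label{proj}
For $h\in C(\ov\Om)$ there are unique $w=:T_\rho h\in\bigcap_pW^{2,p}(\Om)$ and $\lambda\in C(K)$ with
$$Lw=h+\lambda J^{-2}Z,\qquad\pa_\nu w=0,\qquad\int wZJ^{-1}dz=0.$$
They satisfy $\|w\|_\infty+\e\|\nabla w\|_\infty\le C\|h\|_\infty$. On $\{|z|\ge4d\}$ we have
\begin{equation}\label{far}
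T_\rho E=O(\e^\infty),\qquad T_\rho(f_v\psi)=f_v^0\psi/f_u^0+O(\e)\|\psi\|_{C^1}.
\end{equation}
\end{lem}

\begin{proof}
As in \eqref{off}, $-L$ is coercive under the constraint, so there is a unique weak solution. Green's formula on normal segments and the constraint give
\begin{equation}\label{green}
\langle Lw\rangle=\frac\omega\e\int w\,LZ\,J\,dz-\omega\,q_w',\qquad q_w=\e\int w\big((Z/J)_y+Z_y/J\big)dz.
\end{equation}
This expresses $\lambda$ through $h,w,\nabla w$, and the regularity follows by bootstrap. By the formulas for $\zeta$, the functions $LZ$, $Z_y$, $Z_{yy}$ are bounded by $Ce^{-c|s|}$ times $d$, $\e^{-3/4}$, $\e^{-3/2}$ respectively. So the first term in \eqref{green} is $O(d)\|w\|_\infty$, and
\begin{equation}\label{qw}
|q_w|\le C\e^{5/4}\|w\|_\infty,\qquad|q_w'|\le C\e^{1/4}\big(\|w\|_\infty+\e\|\nabla w\|_\infty\big).
\end{equation}

The uniform bound follows by a standard blow-up argument, as in \cite{DKW2}. Suppose $\|w\|_\infty=1$ and $\|h\|_\infty\to0$ as $\e\to0$. By gradient estimates and \eqref{qw}, $\e\nabla w$ is bounded and $\lambda\to0$. By the maximum principle, $|w|$ is maximal at a point where $s$ is bounded. Rescaling there, we get a bounded solution $w\not\equiv0$ of $w_{tt}+\cL_0w=0$ in $\R^2$, with $\int wH'ds=0$ for all $t$. It decays exponentially in $s$. By \eqref{gap}, the bounded function $I(t)=\int w^2ds$ satisfies $I''\ge cI$. So $I=0$, a contradiction.

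For \eqref{far}, let $\|\psi\|_{C^1}\le1$ and $w=T_\rho(f_v\psi)$. On each side of $K$, let $\tilde w$ be the mollification at scale $\e$ of a $C^1$ extension of $f_v^0\psi/f_u^0$. On $\{|z|\ge3d\}$ we have $f_u\le-c$, $L(w-\tilde w)=O(\e)$ and $\pa_\nu(w-\tilde w)=O(1)$. Hence $|w-\tilde w|$ is bounded by a multiple of the barrier
$$\e+\e\,e^{-c\,{\rm dist}(x,\pa\Om)/\e}+e^{-c(|z|-3d)/\e},$$
with the exponentials cut off away from $\pa\Om$ and $K$. For $T_\rho E$, replace the first two terms of the barrier by $\e^k$.
\end{proof}

We now look for $u=u^\rho+w$, $v=\hat v+\psi$ which solve \eqref{P} up to a term $\lambda J^{-2}Z$ on the right of the first equation. If $N_1,N_2$ denote the quadratic remainders of $f,g$, we must solve
\begin{align*}
w&=-T_\rho(E+f_v\psi+N_1),\\
\psi&=-(\Delta+G)^{-1}\big[\Gamma+\mathcal K\psi-g_uT_\rho(E+N_1)+N_2\big],\qquad\mathcal K\psi=(g_v-G)\psi-g_uT_\rho(f_v\psi).
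\end{align*}
By \eqref{far}, $|\mathcal K\psi|\le C(\e+{\bf1}_{\{|z|\le4d\}})\|\psi\|_{C^1}$.

For $x'$ near $K$, the Green matrix of $\Delta+G$ is $\frac1{2\pi}\log|x-x'|\,I$ plus a Lipschitz function of $(x,x')$. This follows from $W^{2,p}$ estimates for $\Delta+G$ and its transpose. It has two consequences. First, $(\Delta+G)^{-1}$ maps bounded functions supported in $\{|z|\le4d\}$ into $C^1$ with norm $O(d_1)$. Second, for $|z|,|z'|\le3d$ the kernel differs from its value at $z=z'=0$ by $O(d_1)$ in $L^1(dy')$.

By the first fact, for $C_1$ large the system above is a contraction in the norm $\|w\|_\infty+C_1\|\psi\|_{C^1}$, on a ball of radius $Cd_1$. Its solution satisfies $\psi=-(\Delta+G)^{-1}\Gamma+O(d_1^2)$. By the second fact and Lemma \ref{error},
$$\psi=\cS_{0,0}([g]\rho)+O(d_1^2)\ \text{ for }|z|\le3d,\qquad\text{so}\qquad\langle f_v\psi\rangle=\cG\rho+O(d_1^2).$$
Put $\cN(\rho)=-\lambda\langle J^{-2}Z\rangle=-\langle E+Lw+f_v\psi+N_1\rangle$. Lemma \ref{error}, \eqref{green} and \eqref{qw} yield
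\begin{equation}\label{N}
\cN(\rho)=\e(\sigma\omega\rho')'+\cA\rho+\mathcal R.
\end{equation}
Any zero of $\cN$ with $\|\rho\|\le1$ gives a solution as in Theorem \ref{main}, with $\rho_\e=\rho+\e\Phi$.

\subsection{Part (i): conclusion}

In the expression for $\cN$ obtained from \eqref{green}, $\rho''$ appears explicitly only through $\zeta_{yy}$, and linearly. For fixed $\e$, the other ingredients $\rho,\rho',\omega,\omega',\omega'',w,\nabla w,\psi$ are compact maps of $\rho\in C^2$ into $C^0$. They are continuous, by uniqueness of the fixed point. Thus
$$\cN(\rho)=\e\mu[\rho]\rho''+k[\rho],$$
with $\mu,k$ continuous and compact into $C^0(K)$, and $\mu=\sigma+o(1)$.

For $t\in[0,1]$ let $\cN_t(\rho)=(\cN(\rho)-t\cN(-\rho))/(1+t)$. It has the same structure, with maps $\mu_t,k_t$. It also satisfies \eqref{N}, because the main part of \eqref{N} is odd. The equation $\cN_t(\rho)=0$ is the compact fixed point problem
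$$\rho=(1-\pa_y^2)^{-1}\big(\rho+k_t[\rho]/(\e\mu_t[\rho])\big),$$
which is odd for $t=1$.

Suppose that $\cN$ has no zero in the unit ball along a sequence $\e\to0$. Put $\delta=\sqrt\e$. On each component of $K$ where $b>0$, parametrized by $[0,l]$, let $\theta(y)=\int_0^y\sqrt{b/\sigma}$. Passing to a subsequence, we may assume $e^{i\theta(l)/\delta}\to e^{i\vartheta}$ on each such component. Let $\tau\in(0,1)$ be a constant, to be chosen depending on these limits. By Borsuk's theorem for the Leray--Schauder degree, for each $\e$ in the sequence there are $t$ and $\rho$ with
$$\cN_t(\rho)=0,\qquad\|\rho\|=\tau.$$

Set $X=\rho/d$ and $p=\sigma\omega\,\delta X'+r_1/(\delta d)$, with $r_1$ from \eqref{rem}. Then $|X|+|p|\le C\tau+o(1)$. Since $\rho'^2=\delta(\delta X')^2$, \eqref{omega} and \eqref{N} give, uniformly on $K$,
\begin{equation}\label{ode}
\delta X'=\frac p\sigma+\frac{\delta\,p^3}{2\sigma^3}+o(\delta),\qquad\delta p'=-bX+\cG X+o(\delta).
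\end{equation}
The second equation shows that $\cA X=O(\delta)$ in $H^{-1}$. By Lemma \ref{layer}, $X=O(\delta)$ in $H^{-1}$ and $\cG X=O(\delta)$ in $L^2$. Being bounded in $H^1$, $\cG X$ also tends to zero uniformly. We claim that $X\to0$ uniformly.

On a component where $b<0$, integrating $(Xp)'$ gives $\|X\|_{L^2}+\|p\|_{L^2}=O(\delta)$. Then $X$ is bounded in $H^1$, and the claim follows there.

On a component where $b>0$, let $a=(\sigma b)^{1/4}$ and $\alpha=e^{-i\theta/\delta}(aX-ip/a)$. By \eqref{ode},
$$\alpha'=\frac{a'}a\,\bar\alpha\,e^{-2i\theta/\delta}+e^{-i\theta/\delta}\Big(\frac{ap^3}{2\sigma^3}-\frac{i\,\cG X}{a\delta}\Big)+o(1).$$
So $\alpha$ is bounded in $H^1(0,l)$, and a subsequence converges uniformly to some $\alpha_0$, with
$$|\alpha_0|\le C\tau,\qquad\alpha_0(l)e^{i\vartheta}=\alpha_0(0).$$
We pass to the weak limit in the equation. Since $p=-a\,{\rm Im}(\alpha e^{i\theta/\delta})$, the Riemann--Lebesgue lemma gives $e^{-i\theta/\delta}p^3\rightharpoonup\frac{3i}8a^3|\alpha_0|^2\alpha_0$.

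For the nonlocal term, test with $\eta e^{-i\theta/\delta}$, where $\eta\in C_c^\infty(0,l)$. As $\cG_rX$ is bounded in $H^2$, it contributes $O(\delta^2)$. By the symbol of $\cG_s$,
$$\cG_s(\eta e^{-i\theta/\delta})=-\frac{\delta\,\beta[g]}{2\theta'}\,\eta e^{-i\theta/\delta}+O(\delta^2).$$
Also $e^{-i\theta/\delta}X\rightharpoonup\alpha_0/(2a)$. Altogether
$$\alpha_0'=i\Big(\frac{\beta[g]}{4b}+\frac{3b}{16\sigma^2}|\alpha_0|^2\Big)\alpha_0.$$
Thus $|\alpha_0|$ is constant. If it is not zero, then
$$\vartheta+\int_0^l\frac{\beta[g]}{4b}+|\alpha_0|^2\int_0^l\frac{3b}{16\sigma^2}\in2\pi\mathbb Z.$$
The last integral is positive, so the possible values of $|\alpha_0|^2$ form a discrete set. We choose $\tau$ so small that, on every such component, none of them lies in $(0,C^2\tau^2]$. Then $\alpha_0=0$, and the claim is proved.

Finally, \eqref{N} and the bound on $r_1'$ give $\e X''\to0$ uniformly. So $\|\rho\|\to0$, which contradicts $\|\rho\|=\tau$. This proves (i). \qed

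\section{Proof of Theorem \ref{every}}\label{s5}

We must find a nondegenerate $C^1$ solution of
\begin{equation}\label{FB}
D\Delta v+g_\pm(v)=0\ \text{ in }\Om_\pm,\qquad v=v_*\ \text{ on }K,\qquad\pa_\nu v=0\ \text{ on }\pa\Om.
\end{equation}
Extend $g_\pm$ to $\R$ with $g_\pm'<0$. Let $\eta=\sqrt D$ and $[g]=g_+(v_*)-g_-(v_*)>0$. Near $\pa\Om$ we use the coordinates $y\in\pa\Om$ and $t={\rm dist}(x,\pa\Om)/\eta$.

\medskip\noindent{\it Step 1: the profile.} By (E) and conservation of energy, there is a decreasing $C^1$ function $W$ on $[0,\infty)$, and $l>0$, with
$$W(0)=v_m,\qquad W'(0)=0,\qquad W(l)=v_*,\qquad W(\infty)=v_r,$$
which solves $W''+g_+(W)=0$ for $t<l$ and $W''+g_-(W)=0$ for $t>l$. The operator
$$\Lambda_0=\pa_t^2+g_\pm'(W)+\frac{[g]}{|W'(l)|}\,\delta_l$$
annihilates $W'$, and its essential spectrum is $(-\infty,g_-'(v_r)]$. Since $W'<0$ for $t>0$, zero is its top Dirichlet eigenvalue. Zero is not a Neumann eigenvalue, because decaying solutions are multiples of $W'$ and $W''(0)\ne0$. By interlacing, the Neumann realization has one simple positive eigenvalue $\lambda_1$, with normalized eigenfunction $Y$, and the rest of its spectrum lies below $-c$.

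\medskip\noindent{\it Step 2: approximate solutions.} We seek the interface as $t=l+\sum_{j\ge1}\eta^jl_j(y)$, and straighten it by the substitution $t\mapsto t+\chi(t-l)\sum\eta^jl_j$. In the new coordinates we seek the solution as $W+\sum\eta^j(\psi_j+\chi\,l_jW')$. The condition $v=v_*$ gives $l_j=-\psi_j(y,l)/W'(l)$. The remaining conditions at order $\eta^j$ say that $\Lambda_0\psi_j$ equals a known, piecewise smooth, exponentially decaying function. This is solvable by Step 1.

Using Borel's lemma, and cutting off to $v_r$ in the interior, we get a hypersurface $K_D$ and a piecewise smooth $V\in C^1$. They satisfy the conditions of \eqref{FB} on $K_D$ and $\pa\Om$ exactly, and the equations up to $O(D^\infty)$ in every $C^k$ norm.

\medskip\noindent{\it Step 3: the linearization.} Consider the symmetric operator
$$\Lambda_D=D\Delta+g_\pm'(V)+[g]\,|\nabla V|^{-1}\delta_{K_D}.$$
In the straightened coordinates, its form divided by $\eta$ is that of $D\Delta_{\pa\Om}+\Lambda_0$, up to errors $O(\eta(1+t))$ in the coefficients of $\psi$, $\pa_t\psi$ and $\eta\nabla_y\psi$. Split $\psi=\var(y)\chi(\eta t)Y(t)+\psi^\perp$, with orthogonality on each normal segment. As in \eqref{off}, the form is uniformly negative definite on the functions $\psi^\perp$. The mixed terms are $O(\eta)$. The Schur complement is therefore
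$$\lambda_1+D\Delta_{\pa\Om}+R_D,\qquad\|R_D\|\le CD^{1/2}.$$

For $D$ near a given $D_1$, pull back the form by diffeomorphisms of $\ov\Om$ which match the straightened coordinates for $D$ and $D_1$ in a fixed collar. The interface is then fixed, and all $(D\pa_D)^j$-derivatives of the coefficients are bounded. As in Proposition \ref{reduce}, \eqref{R} follows, with $\e=D$ and $\gamma=\frac12$.

We apply Lemma \ref{spec}(a) on $\pa\Om$, with $\sigma=1$ and $\cA=\lambda_1$. For every $k$ there is then $k'$ such that $\Lambda_D^{-1}:(H^1)^*\to H^1$ has norm at most $D^{-k'}$, for all $D\in(0,\tau)$ outside a set of measure $O(\tau^k)$.

\medskip\noindent{\it Step 4: exact solutions.} Take such a $D$, small, and dilate $\Om$ by $1/\eta$. Let $z$ be the signed distance to $K_D$, positive towards $\pa\Om$. Let $\psi$ be continuous and piecewise $C^{2,\alpha}$, with $\pa_\nu\psi=0$. Set $\rho=-\psi/\pa_zV$ on $K_D$, and define $v$ by
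$$v\circ\Theta=V+\psi+\chi(z)\rho\,\pa_zV,\qquad\Theta={\rm id}+\chi(z)\rho\,{\bf n}.$$
Then $v=v_*$ on $\Theta(K_D)$, and \eqref{FB} is equivalent to the vanishing of
$$\mathcal F(\psi)=\big((\Delta v+g_\pm(v))\circ\Theta,\ [\pa_z(v\circ\Theta)]\big)\in C^\alpha_{\rm piecewise}\times C^{1,\alpha}(K_D).$$
This map has bounded second derivatives on a ball of fixed radius, and $\mathcal F(0)=O(D^\infty)$. Up to $O(D^\infty)$,
$$\mathcal F'(0)\psi=\big(\Delta\psi+g_\pm'(V)\psi,\ [\psi_z]+[g]\psi/|\nabla V|\big),$$
which is the transmission problem for $\Lambda_D$. By Step 3 and local Schauder estimates, its inverse is bounded by a power of $1/D$. The contraction principle gives a solution $(K,v_0)$ of \eqref{FB} with $\psi=O(D^\infty)$. Since $K$ is $C^{2,\alpha}$ and $\nabla v_0\ne0$ on it, the partial hodograph transform \cite{KNS} shows that $K$ is smooth and $v_0$ is piecewise smooth.

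By the maximum principle $v_0>v_r$. So $u_0=h_\pm(v_0)$ satisfies (H1) and (H2), and we may modify $f$ for $v$ away from the range of $v_0$ to make it globally smooth. Condition (H3) holds because $b=-\beta\,\pa_zv_0$. Since $G=g_\pm'(v_0)/D<0$, the operator $\Delta+G$ is injective.

Finally, suppose $\cA\var=0$ and let $\psi=(D\Delta+g_\pm'(v_0))^{-1}([g]\var\,\delta_K)$. Then $\var=-\psi/|\nabla v_0|$ on $K$. So $\psi$ lies in the kernel of the operator $\Lambda_D$ built from $(K,v_0)$. After pulling back by $\Theta$, the form of this operator differs from that of Step 3 by $O(D^\infty)$, so it is invertible. Hence $\var=0$, and (H4) holds. Taking the union over $k$ of the admissible values of $D$ gives the set $\mathcal D$. \qed

\end{document}
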